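\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{properties}[theorem]{Properties}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\scc}{\mathscr C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
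\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\supp}{supp}

\title[Periods and Rybnikov's Obstruction]{Periods of Line Arrangements and Rybnikov's Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for Rybnikov's obstruction, valid for any two complex line arrangements with the same combinatorics. The obstruction is a combinatorial linear function of finitely many roots of unity, which are read off from the equations of the lines. For arbitrary arrangements, the quotients $G/\gamma_4G$ of the fundamental groups are classified, modulo torsion, by a period. This yields a short proof by hand of the key step in Rybnikov's example. It also shows that the abstract fundamental group is a complete topological invariant for full binomial arrangements, a class which contains arbitrarily large Zariski tuples.
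\end{abstract}

\maketitle

Rybnikov \cite{Ry} discovered that the combinatorics of a line arrangement in $\PP^2$ does not determine the fundamental group $G$ of its complement. Artal, Carmona, Cogolludo and Marco \cite{ACCM} gave a detailed proof in two steps. One step is combinatorial and controls the action of an isomorphism on homology. The other excludes the \emph{homologically trivial} isomorphisms, those which act as the identity on homology. It does so through a linear system over $\ZZ$ in the truncated Alexander Invariant $\gamma_2G/\gamma_4G$, where $\gamma_kG$ is the lower central series. The system is built from presentations of the two groups, and a computer finds that its solutions have denominator~$3$.

Further pairs with non-isomorphic groups have since been found \cite{ACGM,AGV,G2}, and Suciu \cite{Su} has separated the profinite completions of Rybnikov's groups. Each of these results rests on a machine computation for the pair at hand. There are also linking invariants \cite{AFG,G2}, which are easier to evaluate. They depend on the embedding in $\PP^2$, however, and the group does not determine the embedding in general \cite{Fa,G1}.

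The purpose of this paper is to determine what Rybnikov's obstruction measures, for all arrangements at once. We prove three results.
\begin{enumerate}[(P1)]
\item An arrangement has a \emph{period}, whose coordinates are the ratios of the coefficients in the linear relations among concurrent lines. Two arrangements have isomorphic quotients $G/\gamma_4G$ modulo torsion, with a prescribed action on homology, if and only if their periods agree modulo a combinatorial subtorus (Theorem~\ref{thm-period}).

\item For two realizations of one combinatorics, the whole obstruction, torsion included, is given by an explicit formula (Theorem~\ref{thm-formula}). It depends only on a character of a finite combinatorial group, and its order divides the number of roots of unity in a common field of definition. No braid monodromy is needed to evaluate it.

\item Consider the arrangements formed by a triangle and at least two further lines through each vertex, and more generally the plane sections of their analogues in higher rank. Two of them have isomorphic groups if and only if they are isotopic up to complex conjugation, and this is decided by an explicit condition on the equations (Theorem~\ref{thm-complete}).
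\end{enumerate}
The opening of \cite{ACCM} raises the question whether the complement determines the pair formed by $\PP^2$ and the arrangement. By (P3) the answer is positive within this class. Outside it we do not treat the deeper quotients of $G$, and we do not settle whether characteristic varieties are combinatorial.

The obstruction itself is due to Rybnikov; see also \cite{PS}. The period comes from Kohno's flat connection \cite{Ko}. It is the first extension datum of the mixed Hodge structure on $G$, which Hain \cite{Ha} and Kawahara \cite{Ka} related to cross-ratios. What we add is that a combinatorially specified part of this datum belongs to the discrete group, and determines its third nilpotent quotient. The finite group in (P2) is the torsion of a version of the Tutte group of Dress and Wenzel \cite{DW}.

Section~\ref{sec-defs} contains the definitions and recalls the obstruction. Section~\ref{sec-period} introduces the period, proves (P1) and applies it to the arrangements of MacLane and Rybnikov. Sections~\ref{sec-formula} and~\ref{sec-binomial} prove (P2) and (P3) respectively.

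\section{Settings and Definitions}\label{sec-defs}

\begin{definition}
A \emph{combinatorics} $\scc$ consists of a set $\{1,\dots,n\}$ of \emph{lines} and a family $\cP$ of proper subsets, the \emph{points}. Each point has at least two elements, and two distinct lines $j,k$ belong to exactly one point, denoted by $jk$. A \emph{realization} $A$ is a family of linear forms $\ell_1,\dots,\ell_n$ on $\CC^3$ defining distinct lines $L_i\subset\PP^2$ with these incidences. We write $X_A$ for the complement of the lines and $G_A:=\pi_1(X_A)$.
\end{definition}

\begin{notation}
Let $H:=H_1(X_A;\ZZ)=\bigoplus\ZZ x_i/\ZZ(x_1+\dots+x_n)$, where $x_i$ is the class of a meridian of $L_i$. Let $\Phi$ be the set of pairs $(P,i)$ with $i\in P\in\cP$, and put
\[
\sigma_P:=\sum_{j\in P}x_j,\qquad r_{P,i}:=x_i\wedge\sigma_P .
\]
The $r_{P,i}$ span a subgroup $R\subset\Lambda^2H$. The \emph{holonomy Lie ring} $\fh=\bigoplus\fh_k$ is the free Lie ring on $H$ modulo the ideal generated by $R$. Killing the $x_k$ with $k\notin P$ defines a morphism $\pi_P$ from $\fh$ to the free Lie ring on $H_P:=\bigoplus_{j\in P}\ZZ x_j/\ZZ\sigma_P$.
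\end{notation}

We use the following standard facts; see \cite{OT,Ry}.

\begin{properties}\label{facts}\hfill
\begin{enumerate}
\item The maps $\pi_P$ give an isomorphism $\fh_2\cong\bigoplus_P\Lambda^2H_P$. In particular $\fh_2$ is torsion free. Its dual is the kernel of the cup product on $\Lambda^2H^1(X_A;\ZZ)$.
\item The group $\fh_3$ is the quotient of $\fh_2\otimes H$ by the Jacobi relations.
\item The Zariski--van Kampen method presents $G_A$ by $n-1$ meridians and by commutator relators whose classes in $\Lambda^2H$ form a basis of $R$.
\end{enumerate}
\end{properties}

\begin{definition}
For a family $\varepsilon=(\varepsilon_{P,j})\in\fh_2^\Phi$, define $\partial\varepsilon\in\fh_3^\Phi$ by
\[
(\partial\varepsilon)_{P,i}:=[\varepsilon_{P,i},\sigma_P]+\Big[x_i,\sum_{j\in P}\varepsilon_{P,j}\Big].
\]
For $D\in\Hom(H,\fh_2)$, let $\delta D:=\partial\varepsilon$ with $\varepsilon_{P,j}=Dx_j$. The \emph{obstruction group} and the space of \emph{derivations} of $\scc$ are
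\[
\cO:=\fh_3^\Phi/\delta\Hom(H,\fh_2),\qquad \fd:=\ker(\delta\otimes\CC).
\]
\end{definition}

\begin{lemma}\label{lem-local}
Let $D\in\fd$ and $P\in\cP$. Then $\pi_PDx_i=0$ for $i\notin P$, and $\sum_{j\in P}\pi_PDx_j=0$.
\end{lemma}

\begin{proof}
We may assume $\#P\geq3$. Take $j\in P$ and $Q=ij$. Applying $\pi_P$ to $(\delta D)_{Q,i}=0$ gives $[\pi_PDx_i,x_j]=0$. In a free Lie algebra the centralizer of a non-zero element is the line it spans, so $\pi_PDx_i=0$. The second claim follows, because the sum of all the $x_i$ vanishes.
\end{proof}

Let $N$ be the free nilpotent group of class $3$ with $N/\gamma_2N=H$. The group $\gamma_2N$ is Abelian. Let $\IA(N)$ be the group of automorphisms which act trivially on $H$; they act trivially on every $\gamma_kN/\gamma_{k+1}N$. A \emph{marking} is a homomorphism $q_A:N\to G_A/\gamma_4G_A$ inducing the identity on $H$. Markings are onto, and any two differ by an element of $\IA(N)$.

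Let $K_A:=\ker q_A$. For the marking given by Property~\ref{facts}(3), $K_A$ is generated by the relators and by $[N,K_A]=[H,R]\subset\gamma_3N$. The relators are independent modulo $\gamma_3N$, so $K_A\cap\gamma_3N=[H,R]$. The same then holds for every marking. Hence
\begin{equation}\label{eq-gr}
\gamma_kG_A/\gamma_{k+1}G_A=\fh_k\qquad(k\leq3),
\end{equation}
and $K_A/[H,R]$ is the image of a unique homomorphism $s_A:R\to\gamma_2N/[H,R]$ lifting the inclusion $R\subset\Lambda^2H$.

\begin{definition}
Let $A,B$ be marked realizations of $\scc$. \emph{Rybnikov's obstruction} $\kappa(A,B)\in\cO$ is the class of $\big((s_B-s_A)(r_{P,i})\big)\in\fh_3^\Phi$.
\end{definition}

\begin{proposition}[Rybnikov]\label{prop-obstruction}
The class $\kappa(A,B)$ does not depend on the markings. It vanishes if and only if there is a homologically trivial isomorphism $G_A/\gamma_4G_A\to G_B/\gamma_4G_B$.
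\end{proposition}

\begin{proof}
An element of $\IA(N)$ multiplies the free generators by arbitrary elements of $\gamma_2N$, whose classes define a map $D:H\to\Lambda^2H$. It adds $[Dx,y]+[x,Dy]$ to a commutator $[x,y]$. So it changes the family $(s_A(r_{P,i}))$ by $\delta\bar D$, where $\bar D$ is the image of $D$ in $\Hom(H,\fh_2)$. Finally, a homologically trivial isomorphism exists exactly when some element of $\IA(N)$ carries $K_A$ to $K_B$.
\end{proof}

\begin{remark}
The truncated Alexander Invariant $M^2$ of \cite{ACCM} is $\gamma_2N/K_A$. The linear system considered there is the equation $\delta D=s_B-s_A$.
\end{remark}

\begin{example}[MacLane's combinatorics]\label{ex-maclane}
The lines are the non-zero vectors of $\FF_3^2$. Fix the alternating form with $\langle(0,1),(1,0)\rangle=1$. The double points are the pairs $\{u,-u\}$, and the triple points are the sets $P_w:=\{u\mid\langle w,u\rangle=1\}$ with $w\neq0$. For a primitive cube root of unity $\omega$, a realization $A_\omega$ is given by
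\[
\ell_{(a,b)}:=z_{a+1}-\omega^bz_{a+2}\qquad(\text{indices modulo }3).
\]
The class $y_w:=[x_u,x_{u+w}]$ does not depend on $u\in P_w$, and the eight classes $y_w$ form a basis of $\fh_2$.
\end{example}

\section{The Period of an Arrangement}\label{sec-period}

We write $\ee(s):=\exp(2\pi\sqrt{-1}\,s)$. A \emph{logarithm} of $a$, denoted by $\Log a$, is any $s$ with $\ee(s)=a$. The torus $\fh_2\otimes\CC^*$ is written multiplicatively, with $a^y$ for $y\otimes a$. The map $\ee:\fh_2\otimes\CC\to\fh_2\otimes\CC^*$ has kernel $\fh_2$.

\begin{notation}\label{not-c}
Given a realization $A$, choose a vector $p_P\in\CC^3$ representing each point $P$. Define $c_{jk}=-c_{kj}\in\CC^*$ by
\[
\det(\ell_j,\ell_k,\ell)=c_{jk}\,\ell(p_{jk})\qquad\text{for every linear form }\ell .
\]
\end{notation}

Since $\sum x_k=0$, the expression $\lambda:=\sum_k(\Log\ell_k)\,x_k$ is a multivalued function from $X_A$ to $H\otimes\CC$. Its determinations differ by elements of $H$. Let $\fn:=(\fh/\fh_{\geq4})\otimes\CC$. The $\fn$-valued form $d\lambda$ defines a flat connection \cite{Ko}. For a path $\gamma$, let $Y(\gamma)\in\exp\fn$ be the final value of the solution of $dY=Y\,d\lambda$ with initial value $1$. Fix a determination $\lambda_0$ at the base point and set
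\[
\hol_A(\gamma):=\exp(\lambda_0)\,Y(\gamma)\exp(-\lambda_0),\qquad\gamma\in G_A .
\]
This is a homomorphism. The component of degree one of $\log\hol_A(\gamma)$ is the class $\bar\gamma\in H$. Let $\tau_A(\gamma)\in\fh_2\otimes\CC$ be the component of degree two. The Campbell--Hausdorff formula gives
\begin{equation}\label{eq-tau}
\tau_A(\gamma\gamma')=\tau_A(\gamma)+\tau_A(\gamma')+\tfrac12[\bar\gamma,\bar\gamma'] .
\end{equation}
On $\gamma_2G_A$ the map $\tau_A$ is the projection onto $\fh_2$. So on the elements of a given homology class, $\tau_A$ takes exactly the values in one coset of $\fh_2$.

\begin{definition}
The \emph{period} of $A$ is the map
\[
\rho_A:H\to\fh_2\otimes\CC^*,\qquad\rho_A(\bar\gamma):=\ee(\tau_A(\gamma)).
\]
\end{definition}

By \eqref{eq-tau} it satisfies
\begin{equation}\label{eq-quadratic}
\rho_A(h+h')=\rho_A(h)\,\rho_A(h')\,(-1)^{[h,h']} .
\end{equation}
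Thus $\rho_A$ is determined by its values on the $x_j$, and the quotient of two periods is a homomorphism.

\begin{lemma}\label{lem-meridian}
Let $\gamma$ be a meridian of $L_j$ defined by a path ending at a point $z\in L_j$ which lies on no other line. Then
\[
\tau_A(\gamma)=\sum_{k\neq j}\Log\ell_k(z)\,[x_k,x_j],
\]
where the logarithms are continued along the path. Consequently
\begin{equation}\label{eq-rho}
\rho_A(x_j)=\prod_{k\neq j}\ell_k(z)^{[x_k,x_j]}=\prod_{k\neq j}c_{jk}^{[x_k,x_j]} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=\alpha\beta\alpha^{-1}$, where $\beta$ is a small circle around $L_j$ based at a point $z'$ near $z$. In degree one, the logarithm of $\exp(\lambda_0)Y(\alpha)$ is $\lambda(z')$. The logarithm of $Y(\beta)$ is $x_j$ in degree one, and its part of degree two tends to $0$ as the circle shrinks. Hence $\tau_A(\gamma)=\lim_{z'\to z}[\lambda(z'),x_j]$, which is the first formula.

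Now fix a point $Q\ni j$. The forms $\ell_k$ with $k\in Q\setminus\{j\}$ have proportional restrictions to $L_j$, and $\ell_k(z)/c_{jk}$ does not depend on $k$. Since
\begin{equation}\label{eq-sum}
\sum_{k\in Q}[x_k,x_j]=0,
\end{equation}
the two products in \eqref{eq-rho} agree.
\end{proof}

Let $\bar N_A$ be the quotient of $G_A/\gamma_4G_A$ by its torsion subgroup. By \eqref{eq-gr}, this subgroup is $\Tors\fh_3$. In the next statement $A$ and $B$ may have different combinatorics. Any isomorphism $\bar N_A\to\bar N_B$ induces an isomorphism $g:H_A\to H_B$ with $\Lambda^2g(R_A)=R_B$.

\begin{theorem}\label{thm-period}
Let $A,B$ be line arrangements and let $g:H_A\to H_B$ be an isomorphism with $\Lambda^2g(R_A)=R_B$. Identify the two holonomy Lie rings by means of $g$. Then $g$ is induced by an isomorphism $\bar N_A\to\bar N_B$ if and only if
\[
\rho_B/\rho_A=\ee\circ D\qquad\text{for some }D\in\fd .
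\]
\end{theorem}

\begin{proof}
On the quotients \eqref{eq-gr}, $\hol_A$ induces the natural maps $\fh_k\to\fh_k\otimes\CC$. So it embeds $\bar N_A$ in $\exp\fn$, and the logarithms of a Malcev basis form a basis of $\fn$. In other words, $\exp\fn$ is the complex Malcev completion of $\bar N_A$, and likewise of $\bar N_B$.

Consider linear maps $D:H\to\fh_2\otimes\CC$ and $E:H\to\fh_3\otimes\CC$. The assignment $x\mapsto x+Dx+Ex$ sends the defining relation $[x_i,\sigma_P]$ of $\fn$ to $(\delta D)_{P,i}$. Hence it extends to an automorphism $\Psi_{D,E}$ of $\fn$ if and only if $D\in\fd$. In that case
\begin{equation}\label{eq-psi}
\Psi_{D,E}(\log\hol_A\gamma)\equiv\bar\gamma+\tau_A(\gamma)+D\bar\gamma\pmod{\fh_3\otimes\CC}.
\end{equation}

An isomorphism $\bar N_A\to\bar N_B$ inducing $g$ extends to the Malcev completions, where it is given by some $\Psi_{D,E}$. Then \eqref{eq-psi} shows that $\rho_B=\rho_A\cdot(\ee\circ D)$.

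Conversely, assume this equality for some $D\in\fd$. Choose elements $\alpha_i\in G_A$ whose classes form a basis of $H$. There are $\beta_i\in G_B$ with $\bar\beta_i=\bar\alpha_i$ and $\tau_B(\beta_i)=\tau_A(\alpha_i)+D\bar\alpha_i$. By \eqref{eq-psi}, the elements
\[
E\bar\alpha_i:=\log\hol_B\beta_i-\Psi_{D,0}(\log\hol_A\alpha_i)
\]
lie in $\fh_3\otimes\CC$. With this $E$, the automorphism $\Psi_{D,E}$ carries $\hol_A\alpha_i$ to $\hol_B\beta_i$. These elements generate $\bar N_A$ and $\bar N_B$ respectively.
\end{proof}

\begin{remark}\label{rem-monomials}
The space $\fd$ is defined over $\QQ$, so $\ee(\fd)$ is a subtorus. For a fixed combinatorics, its equations and \eqref{eq-rho} give a finite list of Laurent monomials in the $c_{jk}$. There is a homologically trivial isomorphism $\bar N_A\to\bar N_B$ exactly when these monomials take the same values on $A$ and on $B$.
\end{remark}

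For MacLane's combinatorics one monomial suffices to separate the two realizations. With $u=(1,0)$ and $v=(0,1)$, put
\[
\mu:=\frac{\ell_{u-v}}{\ell_{u+v}}\Big|_{L_u}\cdot
\frac{\ell_{u+v}}{\ell_{v-u}}\Big|_{L_v}\cdot
\frac{\ell_{v-u}}{\ell_{-u-v}}\Big|_{L_{-u}}\cdot
\frac{\ell_{-u-v}}{\ell_{u-v}}\Big|_{L_{-v}} .
\]
Each factor is a constant, and $\mu$ does not change when the forms are rescaled. For $A_\omega$ the four factors are
\[
\frac{1-\omega^2}{1-\omega},\qquad-\omega,\qquad\frac{1-\omega}{1-\omega^2},\qquad-\omega,
\]
so that $\mu(A_\omega)=\omega^2$.

\begin{proposition}\label{prop-maclane}
Suppose that $\scc$ contains MacLane's combinatorics, with no further line through any of the eight points $P_w$. If two realizations $A,B$ of $\scc$ satisfy $\kappa(A,B)=0$, then $\mu(A)=\mu(B)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-period}, $\rho_B/\rho_A=\ee\circ D$ with $D\in\fd$. Killing the remaining generators maps $\fh$ onto MacLane's Lie ring, where we compute from now on. Write $Dx_u=\sum_wT(u,w)\,y_w$. By Lemma~\ref{lem-local}, $T(u,w)=0$ unless $\langle w,u\rangle=1$, and the sum of all the $T(u,w)$ is zero. For $u\in P_w$, the $y_w$-coordinate of $\rho_A(x_u)$ is the value of $\ell_{u-w}/\ell_{u+w}$ on $L_u$. It is therefore enough to prove that
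\[
S(u,v):=T(u,v)+T(v,-u)+T(-u,-v)+T(-v,u)
\]
vanishes whenever $\langle v,u\rangle=1$.

Define $\varphi(y_w\otimes x_k)$ to be $1$ if $k=w$, to be $-1$ if $k=-w$, and to be $0$ otherwise. This is a linear form on $\fh_2\otimes H$. For distinct $u,v,k$ one has
\[
\varphi([x_u,x_v]\otimes x_k)=\mathbf 1_{v=u+k}-\mathbf 1_{u=v+k}.
\]
The cyclic sum of the right-hand side is zero, so $\varphi$ descends to $\fh_3$. If $\langle v,u\rangle=1$, then
\[
s(u,v):=\varphi([Dx_u,x_v]+[x_u,Dx_v])=T(u,v)+T(v,-u).
\]
The equation $(\delta D)_{P_w,u}=0$ gives $s(u,u+w)=s(u-w,u)$. Thus $s(u,v)$ depends only on $w=v-u$, and we call it $s_w$.

Grouping the four terms of $S(u,v)$ in two ways, we obtain
\[
S(u,v)=s_{v-u}+s_{u-v}=s_{-u-v}+s_{u+v}.
\]
Any two independent vectors are, up to sign, of the form $v-u$, $u+v$ with $\langle v,u\rangle=1$. So $s_w+s_{-w}$ is a constant $S$. Summing $s(u,v)$ over the $24$ pairs gives $12S=2\sum T(u,w)=0$.
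\end{proof}

\begin{remark}
Since $\mu(A_\omega)\neq\mu(A_{\bar\omega})$, there is no homologically trivial isomorphism between the groups of the two MacLane arrangements. The same holds for the two arrangements of thirteen lines in Rybnikov's example. This replaces the computations in \cite[Section~3]{ACCM}.
\end{remark}

\section{Rybnikov's Obstruction and Roots of Unity}\label{sec-formula}

Theorem~\ref{thm-period} ignores the torsion of $\fh_3$. In this section we compute the obstruction over $\ZZ$.

\begin{definition}
Let $\cT$ be the Abelian group with generators $C_{jk}=C_{kj}$ for $j\neq k$, and $V_{P,k}$ for $k\notin P$. Its relations are
\[
C_{jl}\,V_{jl,k}=C_{jk}\,V_{jk,l}
\]
for all triples $j,k,l$ of non-concurrent lines.
\end{definition}

In a realization, both $c_{jl}\ell_k(p_{jl})$ and $-c_{jk}\ell_l(p_{jk})$ equal $\det(\ell_j,\ell_l,\ell_k)$. Let $A,B$ be two realizations, and mark the data of $B$ with a prime. The signs cancel in the quotients, so there is a character
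\[
\chi_{A,B}:\cT\to\CC^*,\qquad C_{jk}\mapsto\frac{c'_{jk}}{c_{jk}},\qquad V_{P,k}\mapsto\frac{\ell'_k(p'_P)}{\ell_k(p_P)} .
\]
Rescaling the forms and the vectors changes it continuously. Hence its restriction to the finite group $\Tors\cT$ does not depend on these choices.

Let $\chi$ be any character of $\cT$. Choose logarithms $u_{jk}=u_{kj}$ of $\chi(C_{jk})$ and $v_{P,k}$ of $\chi(V_{P,k})$. The numbers
\[
m(j,l,k):=u_{jl}+v_{jl,k}-u_{jk}-v_{jk,l}
\]
are integers. For $(P,j)\in\Phi$, choose $l\in P\setminus\{j\}$ and put
\begin{equation}\label{eq-eps}
\varepsilon_{P,j}:=\sum_{k\notin P}m(j,l,k)\,[x_k,x_j]\in\fh_2 .
\end{equation}

\begin{lemma}\label{lem-theta}
The class $\Theta(\chi)$ of $\partial\varepsilon$ in $\cO$ does not depend on the choices. The map $\Theta$ is a homomorphism, and $\Theta(\chi)$ depends only on the restriction of $\chi$ to $\Tors\cT$.
\end{lemma}

\begin{proof}
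For a symmetric matrix $u$, the formula $t_u(x_j):=\sum_{k\neq j}u_{jk}[x_k,x_j]$ defines a homomorphism on $H$. Put $v_P:=\sum_{k\notin P}v_{P,k}x_k$. The term $u_{jl}-v_{jk,l}$ depends on $k$ only through the point $jk$, so by \eqref{eq-sum} it contributes nothing to \eqref{eq-eps}. Hence, in $\fh_2\otimes\CC$,
\begin{equation}\label{eq-eps2}
\varepsilon_{P,j}=[v_P,x_j]+\sum_{k\in P\setminus\{j\}}u_{jk}[x_k,x_j]-t_u(x_j).
\end{equation}
Since $\fh_2$ is torsion free, $\varepsilon_{P,j}$ does not depend on $l$.

A change of logarithms adds to $\varepsilon$ an expression \eqref{eq-eps2} in which $u$ and $v$ are integral. We apply $\partial$ to its three terms. The first gives $[v_P,[x_i,\sigma_P]]=0$. The second commutes with $\sigma_P$ and its sum over $j\in P$ vanishes, so it gives $0$ as well. The third gives $-\delta t_u$. Thus the class in $\cO$ is unchanged.

Additivity is now clear. If $\chi$ is trivial on $\Tors\cT$, it lifts to a homomorphism $\cT\to\CC$. With the logarithms given by this lift, all the $m(j,l,k)$ vanish.
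\end{proof}

\begin{theorem}\label{thm-formula}
For any two realizations $A,B$ of a combinatorics,
\[
\kappa(A,B)=\Theta(\chi_{A,B}).
\]
In particular, a homologically trivial isomorphism $G_A/\gamma_4G_A\to G_B/\gamma_4G_B$ exists if and only if $\Theta(\chi_{A,B})=0$.
\end{theorem}

\begin{proof}
We compare the local relations of the two groups at each point $P$.

\smallskip
\emph{Step 1: local meridians.} Complete $p=p_P$ to a basis $e_1,e_2,p$ of determinant one, with $\ell_j(e_2)\neq0$ for $j\in P$. Write $\ell_j(e_1+se_2)=a_j(s-s_j)$. Then
\begin{equation}\label{eq-c}
c_{jk}=a_ja_k(s_k-s_j)\qquad(j,k\in P).
\end{equation}
Do the same for $B$. Let $b>0$ exceed all the $|s_j|$ and $|s'_j|$. For small $\eta>0$, the disk
\[
\{p+\eta(e_1+se_2)\mid|s|\leq b\}
\]
meets the arrangement only at the points $z_j$ with parameters $s_j$, $j\in P$.

Choose disjoint paths in the disk from $b$ to the $s_j$, and join the point $b$ to the base point of $X_A$. We get meridians $g_{P,j}$ whose product, in a suitable order, is the boundary circle. Near $P$ this circle is freely homotopic to an orbit of the rotations about $P$, so it is central in the local group. Therefore
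\begin{equation}\label{eq-relation}
\Big[g_{P,i},\prod_{j\in P}g_{P,j}\Big]=1\qquad(i\in P).
\end{equation}
Choose an isotopy of the disk, fixed on the boundary, which moves each $s_j$ to $s'_j$. The transported paths give meridians $g'_{P,j}\in G_B$. They satisfy \eqref{eq-relation} with the same order of the factors.

\smallskip
\emph{Step 2: their periods.} We claim that, for suitable logarithms $u,v$ of the values of $\chi_{A,B}$,
\begin{equation}\label{eq-claim}
\tau_B(g'_{P,j})-\tau_A(g_{P,j})=[v_P,x_j]+\sum_{k\in P\setminus\{j\}}u_{jk}[x_k,x_j].
\end{equation}
We use Lemma~\ref{lem-meridian}. By \eqref{eq-sum}, the sum $\sum_{k\notin P}\Log\ell_k(z)[x_k,x_j]$ is constant for $z\in L_j$ near $p$. So it can be evaluated at $p$, with determinations which do not depend on $j$. The same is true for $B$, and this gives the first term of \eqref{eq-claim}.

Now let $k\in P\setminus\{j\}$. On the disk, $\ell_k=\eta a_k(s-s_k)$. Let $\nu_{jk}=\nu_{kj}$ be the variation of $\Log(s_j-s_k)$ during the isotopy, and let $\nu_k$ be that of $\Log(b-s_k)$. Under the isotopy, the increment of $\Log(s-s_k)$ along the $j$-th path changes by $\nu_{jk}-\nu_k$. Hence
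\[
\Log\ell'_k(z'_j)-\Log\ell_k(z_j)=\alpha_k+\nu_{jk},
\]
where $\alpha_k$ is a logarithm of $a'_k/a_k$ which does not depend on $j$. Put $u_{jk}:=\alpha_j+\alpha_k+\nu_{jk}$. This is symmetric, and by \eqref{eq-c} it is a logarithm of $c'_{jk}/c_{jk}$. The added term $\alpha_j$ contributes nothing, by \eqref{eq-sum}. Each pair $j,k$ belongs to a single point, so the choices made at different points do not interfere. This proves \eqref{eq-claim}.

\smallskip
\emph{Step 3: the relators.} Choose markings $q_A,q_B$. By \eqref{eq-tau}, the difference $t:=\tau_Bq_B-\tau_Aq_A$ is a homomorphism $H\to\fh_2\otimes\CC$, and $\ee\circ t=\rho_B/\rho_A$. By \eqref{eq-rho}, $t-t_u\in\Hom(H,\fh_2)$.

Lift $g_{P,j}$ and $g'_{P,j}$ to elements $\tilde g_{P,j}$ and $\tilde g'_{P,j}$ of $N$. Then $\tilde g_{P,j}^{-1}\tilde g'_{P,j}$ lies in $\gamma_2N$; let $\epsilon'_{P,j}$ be its class in $\fh_2$. The lifts of the commutators \eqref{eq-relation} represent $s_A(r_{P,i})$ and $s_B(r_{P,i})$. Since $\gamma_3N$ is central, their difference is $(\partial\epsilon')_{P,i}$. On the other hand,
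\[
\tau_B(g'_{P,j})=\tau_Bq_B(\tilde g_{P,j})+\epsilon'_{P,j}=\tau_A(g_{P,j})+t(x_j)+\epsilon'_{P,j}.
\]
Comparing with \eqref{eq-claim} and \eqref{eq-eps2}, we find $\epsilon'_{P,j}=\varepsilon_{P,j}-(t-t_u)(x_j)$. This equality holds in $\fh_2$, which is torsion free. Therefore $\partial\epsilon'=\partial\varepsilon-\delta(t-t_u)$ in $\fh_3^\Phi$.
\end{proof}

\begin{corollary}\label{cor-roots}
Let $A,B$ be realizations of $\scc$ and let $k\subset\CC$ be a field.
\begin{enumerate}[\rm(1)]
\item If $\cT$ is torsion free, then $G_A/\gamma_4G_A$ depends only on $\scc$.
\item If $A$ and $B$ are defined over $k$, and $k$ contains exactly $w$ roots of unity, then $w\,\kappa(A,B)=0$. In particular $2\kappa(A,B)=0$ for real arrangements.
\item If $A$ is defined over $k$, and an embedding $\sigma:k\to\CC$ fixes the roots of unity of $k$, then $\kappa(A,\sigma A)=0$.
\end{enumerate}
\end{corollary}

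\begin{proof}
Part (1) is immediate. For (2), take the vectors $p_P$ and $p'_P$ in $k^3$. Then $\chi_{A,B}$ has values in $k^*$, so its $w$-th power is trivial on $\Tors\cT$.

For (3), take $p'_P=\sigma p_P$. The numbers $c_{jk}$ and $\ell_k(p_P)$ satisfy the relations of $\cT$ up to sign. So a word representing a torsion element takes on them a value $\zeta\in k$ which is a root of unity. The value of $\chi_{A,\sigma A}$ on this element is $\sigma(\zeta)/\zeta=1$.
\end{proof}

\begin{example}
The real arrangements of \cite{ACCM2} are conjugate in $\QQ(\sqrt5)$ and have different embeddings in $\PP^2$. By Corollary~\ref{cor-roots}(3), their quotients $G/\gamma_4G$ are isomorphic. The same is true for every Galois conjugate of every real arrangement.
\end{example}

\section{Fundamental Groups of Binomial Arrangements}\label{sec-binomial}

We now turn to a class in which the period detects everything. Here we must also control the action of an arbitrary isomorphism on homology.

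\begin{definition}
Let $m\geq3$. A \emph{full binomial arrangement} in $\CC^m$ consists of the $m$ coordinate hyperplanes and finitely many hyperplanes $z_i=az_j$ with $a\in\CC^*$, at least two for each pair $i\neq j$. We use the same name for the line arrangement cut out on a generic three-dimensional subspace.
\end{definition}

For $m=3$ this is a triangle with at least two further lines through each vertex. In general, by Zariski's theorem, the line arrangement has the same group as the projectivized hyperplane arrangement.

\begin{notation}
The hyperplane $z_i=az_j$ is encoded by an \emph{edge} $e$ from $i$ to $j$, with \emph{gain} $a(e):=a$. The opposite edge $\bar e$ has gain $a^{-1}$ and encodes the same hyperplane. A \emph{balanced triangle} is a cycle of three edges $e_0,e_1,e_2$ on three distinct indices with $a(e_0)a(e_1)a(e_2)=1$.

The points of multiplicity at least four are the points $P_{ij}=\{z_i=z_j=0\}$. The triple points are the balanced triangles. All other points are double.
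\end{notation}

We work in $H^1:=\Hom(H,\QQ)$. For an edge $e$ from $i$ to $j$, put
\[
\xi_e=\xi_{ij}:=d\Log\frac{z_i}{z_j},\qquad f_e:=d\Log\ell_e-\tfrac12\,d\Log(z_iz_j),\qquad\omega_e:=\xi_e\wedge f_e .
\]
Let $\Xi$ be the span of the $\xi_{ij}$, and let $F_{ij}$ be the span of the $f_e$ for the edges between $i$ and $j$. Then $H^1=\Xi\oplus\bigoplus_{i<j}F_{ij}$. The subgroup $H_0\subset H$ on which $\Xi$ vanishes has the basis $(x_e)$, and the $f_e$ restrict to the dual basis.

Let $W_P\subset H^1$ be the dual of $H_P\otimes\QQ$. By Property~\ref{facts}(1), the dual of $\fh_2\otimes\QQ$ is $I:=\bigoplus_P\Lambda^2W_P$. For $P=P_{ij}$ we have $W_P=W_{ij}:=\QQ\xi_{ij}\oplus F_{ij}$. Put $J:=\bigoplus\Lambda^2W_{ij}$.

For a balanced triangle $t=(e_0,e_1,e_2)$, abbreviate $f_{e_r},\xi_{e_r},\omega_{e_r}$ to $f_r,\xi_r,\omega_r$, so that $\xi_0+\xi_1+\xi_2=0$. The space $\Lambda^2W_t$ is spanned by $d\Log(\ell_{e_1}/\ell_{e_0})\wedge d\Log(\ell_{e_2}/\ell_{e_0})$, which equals
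\[
(f_1-f_0+\tfrac12\xi_2)\wedge(f_2-f_0-\tfrac12\xi_1)=\beta_t+\tfrac12(\omega_0+\omega_1+\omega_2),
\]
where
\begin{equation}\label{eq-beta}
\beta_t:=f_0\wedge f_1+f_1\wedge f_2+f_2\wedge f_0+\tfrac14\,\xi_0\wedge\xi_1 .
\end{equation}
So $I$ is spanned by $J$ and the $\beta_t$.

\begin{lemma}\label{lem-gain}
The form $\omega_e$ is integral on $\fh_2$, and $\omega_e(\rho_A(h))=a(e)^{f_e(h)}$ for all $h\in H_0$.
\end{lemma}

\begin{proof}
Let $e$ go from $i$ to $j$. Then $\omega_e=\xi_e\wedge d\Log(\ell_e/z_j)$ is integral. For $h\in H_0$ and $x\in H$ we have $\omega_e([x,h])=\xi_e(x)f_e(h)$. This vanishes if $x\in H_0$, so by \eqref{eq-quadratic} both sides of the asserted formula are homomorphisms on $H_0$. By \eqref{eq-rho}, the left-hand side is $1$ on the meridians of the other edges. On $x_e$ it is the value of $z_i/z_j$ on $L_e$, which is $a(e)$.
\end{proof}

\begin{lemma}\label{lem-cocycle}
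For $D\in\fd$ put $\theta_e:=\omega_e(Dx_e)$. Then $\theta_{\bar e}=-\theta_e$, and $\theta_{e_0}+\theta_{e_1}+\theta_{e_2}=0$ for every balanced triangle $t=(e_0,e_1,e_2)$.
\end{lemma}

\begin{proof}
The first claim holds because $\omega_{\bar e}=-\omega_e$. Using $\xi_0=-\xi_1-\xi_2$, we find
\[
\beta_t\wedge\xi_0=(\omega_0+\omega_2)\wedge f_1-(\omega_0+\omega_1)\wedge f_2 .
\]
So the element
\[
\varphi:=\beta_t\otimes\xi_0-(\omega_0+\omega_2)\otimes f_1+(\omega_0+\omega_1)\otimes f_2
\]
of $I\otimes H^1$ has image zero in $\Lambda^3H^1$. It therefore kills the Jacobi relations and defines a linear form on $\fh_3$. Apply it to
\[
0=(\delta D)_{t,e_1}=[Dx_{e_1},x_{e_0}+x_{e_2}]-[Dx_{e_0}+Dx_{e_2},x_{e_1}].
\]
We obtain
\[
(\omega_0+\omega_1)(Dx_{e_1})+(\omega_0+\omega_2)(Dx_{e_0}+Dx_{e_2})=0.
\]
By Lemma~\ref{lem-local}, $\omega_r(Dx_{e_s})=0$ for $r\neq s$, and the claim follows.
\end{proof}

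\begin{proposition}\label{prop-rigid}
Let $A,B$ be full binomial arrangements with $G_A/\gamma_4G_A\cong G_B/\gamma_4G_B$. Then they have the same number $m$ of coordinates. After permuting the coordinates of $B$, and possibly replacing $B$ by its complex conjugate, there are an isomorphism, inducing a map $g$ on homology, and a bijection $e\mapsto e'$ between the edges of $A$ and those of $B$, such that:
\begin{enumerate}[\rm(1)]
\item the bijection preserves endpoints, opposite edges and balanced triangles;
\item $g^*\xi_{ij}=\xi_{ij}$ for all $i,j$;
\item $g^*f_{e'}=\pm f_e$ whenever $e$ belongs to a balanced triangle.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $g^*$ carries $I_B$ onto $I_A$. We proceed in three steps.

\smallskip
\emph{Step 1: the $W_{ij}$ are the maximal subspaces $W\subset H^1$ with $\dim W\geq3$ and $\Lambda^2W\subset I$.} Such a $W$ lies in a component of the first resonance variety. By \cite{LY,FY}, a component of dimension $k-1$ comes from a multinet with $k$ classes on a subarrangement. Every base point of the multinet lies on a line of each class. The base points carry weights $n_p>0$ such that, for some $d$, the weights on each line of the multinet add up to $d$, and $\sum n_p^2=d^2$. If there is a single base point $P$, the component is $W_P\otimes\CC$.

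Here $k\geq4$, so the base points are among the $P_{ij}$. Only two coordinate lines pass through $P_{ij}$, so the multinet contains the line of some edge. This line contains only one of the points $P_{ij}$, which must have weight $d$. It is then the only base point, and $W\subset W_{ij}$.

\smallskip
\emph{Step 2: the classes $\xi_{ij}$.} By Step~1, $g^*$ matches the spaces $W_{ij}$ of the two arrangements, so $m$ is the same for both. The line $\QQ\xi_{ij}$ is the intersection of $W_{ij}$ with the sum of the other $W_{kl}$, and $\pm\xi_{ij}$ are its primitive integral vectors. Hence $g^*$ induces an automorphism of the root system $\{\xi_{ij}\}$ of type $A_{m-1}$. Every such automorphism is a permutation of the indices, up to a global sign. Complex conjugation acts as $-1$ on homology. So we can arrange that (2) holds, and then $g^*W_{ij}=W_{ij}$ for all $i,j$.

\smallskip
\emph{Step 3: the triangles.} Let $t'=(e'_0,e'_1,e'_2)$ be a balanced triangle of $B$ on the indices $i,j,k$. Write
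\[
g^*f_{e'_r}=\alpha_r+k_r\xi_r,\qquad\alpha_0\in F_{ij},\quad\alpha_1\in F_{jk},\quad\alpha_2\in F_{ki},\quad k_r\in\QQ.
\]
Since $g$ preserves $H_0$, each $\alpha_r$ is non-zero and has integer coefficients $\alpha_r(e)$ in the basis $(f_e)$. There are rational numbers $n_t$ with
\[
g^*\beta_{t'}\equiv\sum_tn_t\beta_t\pmod J .
\]
The space $\Lambda^2H^1/J$ is the direct sum of three kinds of summands: the products of two distinct spaces $F_{pq}$, the spaces $F_{pq}\otimes(\Xi/\QQ\xi_{pq})$, and $\Lambda^2\Xi$. We compare components, using \eqref{eq-beta}.

In $F_{ij}\otimes(\Xi/\QQ\xi_0)$ we get $\alpha_0\otimes(k_1\xi_1-k_2\xi_2)=0$, that is, $k_1+k_2=0$. Likewise $k_2+k_0=k_0+k_1=0$. So all the $k_r$ vanish.

The summands of the first kind show that only triangles $t=(e_0,e_1,e_2)$ on the indices $i,j,k$ occur. We orient them like $t'$. They satisfy
\[
n_t=\alpha_0(e_0)\alpha_1(e_1)=\alpha_1(e_1)\alpha_2(e_2)=\alpha_2(e_2)\alpha_0(e_0).
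\]
The same summands show that any $e_0\in\supp\alpha_0$ and $e_1\in\supp\alpha_1$ lie in a common balanced triangle. For that triangle $n_t\neq0$, and so $\alpha_0(e_0)=\alpha_1(e_1)=\alpha_2(e_2)$. Hence all the non-zero coefficients of $\alpha_0$ and $\alpha_1$ equal one integer $\eta$.

Finally, the component in $\Lambda^2\Xi$ gives
\[
1=\sum_tn_t=\eta^2\cdot\#\supp\alpha_0\cdot\#\supp\alpha_1 .
\]
Thus $\eta=\pm1$ and both supports are single edges. By symmetry so is $\supp\alpha_2$. We have shown that $g^*f_{e'_r}=\pm f_{e_r}$ for a balanced triangle $(e_0,e_1,e_2)$ of $A$.

The same argument applies to $g^{-1}$. So we have a bijection between the edges which belong to balanced triangles, and it satisfies (1) and (3). The spaces $W_{ij}$ have the same dimensions for $A$ and $B$, so it extends to all edges.
\end{proof}

We can now classify these arrangements.

\begin{theorem}\label{thm-complete}
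For two full binomial line arrangements $A,B$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The groups $G_A$ and $G_B$ are isomorphic.
\item The groups $G_A/\gamma_4G_A$ and $G_B/\gamma_4G_B$ are isomorphic.
\item The number of coordinates is the same and, after permuting the coordinates of $B$ and possibly conjugating it, there is a bijection $e\mapsto e'$ as in Proposition~{\rm\ref{prop-rigid}(1)} with the following property. The quotients $a(e')/a(e)$ have logarithms $\theta_e=-\theta_{\bar e}$ whose sum over every balanced triangle is zero.
\item There is a path of arrangements with constant combinatorics from $A$ to $B$ or to its complex conjugate.
\item The pairs $(\PP^2,\bigcup A)$ and $(\PP^2,\bigcup B)$ are homeomorphic.
\item The complements $X_A$ and $X_B$ are homeomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (5)$\Rightarrow$(6)$\Rightarrow$(1)$\Rightarrow$(2) are clear, and (4)$\Rightarrow$(5) is Randell's isotopy theorem \cite{Ra}.

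Assume (2), and take $g$ and $e\mapsto e'$ as in Proposition~\ref{prop-rigid}. By Theorem~\ref{thm-period} there is $D\in\fd$ with
\[
g^{-1}\rho_B(gh)=\rho_A(h)\,\ee(Dh)\qquad(h\in H_A).
\]
Let $e$ belong to a balanced triangle, so that $g^*f_{e'}=\eta f_e$ with $\eta=\pm1$. Then $g^*\omega_{e'}=\eta\,\omega_e$, the class $gx_e$ lies in $H_0$, and $f_{e'}(gx_e)=\eta$. Apply $\omega_e$ to the displayed equality with $h=x_e$. By Lemma~\ref{lem-gain}, the left-hand side becomes $a(e')^{\eta^2}=a(e')$. Therefore
\[
a(e')=a(e)\,\ee(\theta_e),\qquad\theta_e=\omega_e(Dx_e).
\]
By Lemma~\ref{lem-cocycle}, these logarithms have the required properties. For the remaining edges any choice with $\theta_{\bar e}=-\theta_e$ will do. This proves (3).

Assume (3). For $s\in\CC$, consider the coordinate forms on $\CC^m$ together with the binomial forms of gains $a(e)\ee(s\theta_e)$. Pull them back by a linear map $\iota:\CC^3\to\CC^m$. Every triple of lines concurrent in $A$ gives dependent forms, for all $(s,\iota)$. The pairs $(s,\iota)$ for which all other triples are independent form the complement of a proper analytic subset of an affine space. This set is connected and parametrizes realizations of the combinatorics of $A$. It contains a point with $s=0$ giving $A$, and a point with $s=1$ giving $B$ or its conjugate. This proves (4).
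\end{proof}

\begin{example}
Let $m=3$ and let $\zeta$ be a primitive $r$-th root of unity, $r\geq3$. Let $A_\zeta$ be the arrangement of $2r+5$ lines
\[
z_1z_2z_3\,(z_1-z_2)(z_1-\zeta z_2)(z_2^r-z_3^r)(z_3^r-z_1^r)=0 .
\]
These arrangements are Galois conjugate, so they have the same combinatorics. In condition (3), the permutation must preserve the pair $\{1,2\}$, which has the fewest edges. Add up the relations of the $r$ balanced triangles through an edge from $1$ to $2$. This shows that $\theta$ takes the same value on both such edges. Hence $A_\zeta$ and $A_{\zeta'}$ have isomorphic groups if and only if $\zeta'=\zeta^{\pm1}$.
\end{example}

\begin{example}
Let $K$ be the barycentric subdivision of a finite, connected, pure two-dimensional simplicial complex, with vertices $1,\dots,m$. Let $c$ be a $1$-cocycle on $K$ with values in $\CC^*$. Use its values as gains, and add edges with generic gains until each pair of indices has two. The balanced triangles are the triangles of $K$, so the combinatorics of the resulting line arrangement $A_c$ does not depend on $c$.

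A cocycle is the exponential of an additive cocycle exactly when it is trivial on $\Tors H_1(K;\ZZ)$. By Theorem~\ref{thm-complete}, the isomorphism classes of the groups of the $A_c$ therefore correspond bijectively to the characters of $\Tors H_1(K;\ZZ)$, modulo inversion and the automorphisms of $K$. So do their topological types.

If $K$ triangulates the real projective plane, the cocycles with values $\pm1$ give two arrangements defined over $\QQ$, with the same combinatorics and non-isomorphic quotients $G/\gamma_4G$. In particular, the factor $2$ in Corollary~\ref{cor-roots}(2) cannot be removed.
\end{example}

\end{document}
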